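\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\LP}{{\sf LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\uncut}{{\sf uncut}}
\newcommand{\eproof}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Optimality of LP for Independent Sets with Random Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum weight independent set (MWIS) problem with i.i.d.\ node weights on worst-case graphs of bounded degree and large girth. We show that the edge-based linear programming (LP) relaxation decides whether this problem is tractable. For every degree bound, and every weight law in a broad class, either LP is asymptotically tight, or there is a constant factor within which the optimum cannot be approximated in polynomial time unless ${\sf NP}={\sf RP}$, however large the girth. For exponential weights we locate the transition. With maximum degree $4$ and girth above an absolute constant, LP leads to the exact optimum in polynomial time with high probability. With maximum degree $5$ there is no approximation scheme. The reduction turns any family of graphs with an integrality gap into a gadget for maximum cut.
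\end{abstract}

\section{Introduction}

In the max-weight independent set (MWIS) problem we are given a graph with weighted nodes, and we seek pairwise non-adjacent nodes of largest total weight. With adversarial weights it is NP-hard to approximate already at maximum degree $3$ \cite{BK}. Random weights can remove this hardness. Sanghavi and Shah \cite{SS} used max-product belief propagation to show that, with i.i.d.\ exponential weights, the edge-based LP relaxation is asymptotically tight on random regular graphs of degree at most $4$. Their argument uses only the local tree structure of the graph. It leaves open whether the number $4$ is a limit of the method or a property of the problem.

In this paper we show that it is a property of the problem, and that this is a general phenomenon. Whenever LP fails to be asymptotically tight on graphs of maximum degree $\Delta$ and large girth, no efficient algorithm approximates the optimum on these graphs arbitrarily well, unless ${\sf NP}={\sf RP}$. Here the graph is worst-case, but the weights remain i.i.d.\ with the given law.

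The proof starts from the bipartite double cover of a graph on which LP is fractional. This cover has two different near-optimal solutions, or phases. We use one copy of the cover for each node of a maximum cut instance, and join the copies by a few random paths. Two observations make the resulting optimum computable. First, the cost of a random edge is an explicit bilinear form, whose arguments are trapped between those of the two phases. Second, a long path transmits essentially a single real number, which lets us cancel all unwanted terms.

\subsection{Related Work}

We discuss work on random weights first, and then work that derives hardness from phase transitions or integrality gaps.

Gamarnik, Nowicki and Swirszcz \cite{GNS} studied MWIS with exponential weights on sparse random graphs. They found that correlations decay on the regular tree exactly up to degree $4$, and the tightness result of \cite{SS} builds on this. Takabe and Hukushima \cite{TH} give a statistical physics analysis of the same LP in the unweighted case.

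The closest earlier work is by Gamarnik, Goldberg and Weber \cite{GGW}, who treat worst-case graphs with exponential weights. They give an approximation scheme for all graphs of maximum degree $3$. They also show that the expected optimum is hard to approximate once the degree exceeds an unspecified large constant. We show that degree $5$ suffices to rule out an approximation scheme. For the Ising model with random fields, Helmuth et al.\ \cite{HLPRW} give algorithms when the disorder is strong.

For counting independent sets without disorder, the computational threshold is the uniqueness threshold of the tree, by the work of Weitz \cite{Weitz}, Sly \cite{Sly} and Sly and Sun \cite{SlySun}. We borrow from \cite{Sly} the plan of encoding a cut in the phases of bipartite gadgets. Those analyses use the homogeneity of the model and a description of its phases. We have neither: our gadgets are arbitrary graphs, and we never determine their intermediate phases.

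Raghavendra \cite{Rag} and Kumar et al.\ \cite{KMTV} turn integrality gaps into Unique Games hardness. Their reductions do not preserve a degree bound or a weight law. Our calculation of the optimum uses the interpolation method for diluted models \cite{FL,BGT}.

\subsection{Our Contributions and Paper Organization}

Call a weight law $\nu$ {\em admissible} if it has finite variance and a bounded density that is positive on an interval $(0,b)$, $b\le\infty$, and zero elsewhere. Examples are the exponential, half-normal and uniform $[0,1]$ laws. Let $\cG(\Delta,g)$ be the set of graphs with maximum degree at most $\Delta$ and girth at least $g$. Write $\alpha(G)$ for the weight of an MWIS and $\LP(G)$ for the value of the relaxation. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Fix $\Delta\ge3$, and let the weights be i.i.d.\ with an admissible law $\nu$. Then one of the following holds.
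\begin{itemize}
\item[(A)] For every $\xi>0$ there is $g$ such that, for all $G\in\cG(\Delta,g)$, solving \LP\ once with randomly perturbed weights yields an independent set of expected weight at least $(1-\xi)\,\E\LP(G)$. In particular $\E\alpha(G)\ge(1-\xi)\,\E\LP(G)$.
\item[(B)] There is $\delta_0>0$ such that, for every $g$, no randomized polynomial-time algorithm approximates $\E\alpha(G)$ within a factor $1\pm\delta_0$ on $\cG(\Delta,g)$, unless ${\sf NP}={\sf RP}$.
\end{itemize}
\end{theorem}

The notion of hardness in (B) is that of \cite{GGW}. By the Efron--Stein inequality $\alpha(G)$ has variance $O(|V|)$, while its mean is of order $|V|$. So if $\nu$ can be sampled efficiently, (B) also excludes algorithms that see the weights and find a $(1-\delta_0/2)$-optimal set with probability $2/3$. Note that $\delta_0$ does not depend on $g$. For exponential weights we determine which alternative holds.
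\begin{enumerate}
\item For $\Delta\le4$, \LP\ is asymptotically tight. Moreover, once the girth exceeds an absolute constant, the exact MWIS can be found in polynomial time with high probability. This is Theorem \ref{thm:four}.
\item For $\Delta\ge5$, alternative (B) holds. This is Theorem \ref{thm:five}.
\end{enumerate}
Together with \cite{GGW}, this settles for which maximum degrees exponential weights admit an approximation scheme, apart from one case that we leave open: degree $4$ in the presence of short cycles. We make no claim about hardness on a uniformly random regular graph.

Section \ref{sec:prelim} collects notation and known facts. Section \ref{sec:hard} proves Theorem \ref{thm:main}. Section \ref{sec:exp} states the results for exponential weights, which are proved in the appendix.

\section{Preliminaries: MWIS, LP relaxation and bonuses}\label{sec:prelim}

Let $G=(V,E)$ have real weights $w_i$, and let $\cN(i)$ be the set of neighbors of $i$. We identify independent sets with their indicator vectors. The relaxation is
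\[
\LP:\quad {\sf max}\ \sum_i w_ix_i\quad\text{over } x\in[0,1]^V,\qquad {\sf s.t.}\ \ x_i+x_j\le1\ \text{ for all }(i,j)\in E .
\]
The {\em bonus} of node $i$ is $C_i(G)=\alpha(G)-\alpha(G-i)$. Subtracting $y\ge0$ from $w_i$ is called putting a {\em field} $y$ on $i$.

Random weights are denoted by $W_i$. We write $\nu(t)$ for their density and $\bar\nu(t)=\Pr(W_i>t)$. The {\em tail} of a random variable $X\ge0$ is the function $t\mapsto\Pr(X>t)$ on $[0,\infty)$. We put $\ip{F}{F'}=\int_0^\infty FF'$, and $\|\cdot\|$ is the associated norm. If $X,X'$ are independent with tails $F,F'$, then
\begin{equation}\label{eq:min}
\E\min(X,X')=\ip{F}{F'} .
\end{equation}

\subsection{MWIS and LP: known properties}

\begin{lemma}[\cite{NT}]\label{lem:NT}
The extreme points of \LP\ have entries in $\{0,\frac12,1\}$. If $x$ is an optimal one, then the nodes with $x_i=1$, together with an MWIS of the subgraph induced by the nodes with $x_i=\frac12$, form an MWIS of $G$.
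\end{lemma}

In all our models the optima of \LP\ and of MWIS are almost surely unique. We call $i$ {\em fractional} if $x_i=\frac12$ at the \LP\ optimum. The following identities are standard \cite{GNS,GGW}, and follow by splitting independent sets according to the nodes involved.

\begin{lemma}\label{lem:bonus}
(a) $C_i=(w_i-\theta_i)_+$, where $\theta_i=\alpha(G-i)-\alpha(G-i-\cN(i))\ge0$ does not depend on $w_i$. If $\cN(i)=\{j_1,\dots,j_d\}$, then $\theta_i=\sum_l C_{j_l}(G-i-j_1-\dots-j_{l-1})$.

(b) Adding an edge $(i,j)$ lowers $\alpha$ by $\min(C_i,C_j)$. Putting a field $y$ on $i$ lowers $\alpha$ by $\min(C_i,y)$.

(c) Joining $i$ by an edge to a node $j$ of a disjoint graph $G'$ has the effect of putting the field $C_j(G')$ on $i$ and adding $\alpha(G')$ to the optimum.
\end{lemma}

Packing LPs can be solved approximately by local algorithms \cite{KMW}. We include a proof of the form we need.

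\begin{lemma}\label{lem:local}
For all $\rho>0$ and $\Delta$ there is $R$ with the following property. On every graph of maximum degree at most $\Delta$, there is a feasible point $y$ of \LP\ such that $y_i$ is a fixed function of the weighted ball of radius $R$ around $i$, and $w\cdot y\ge\LP(G)-\rho(|V|+\sum_iw_i^2)$.
\end{lemma}
\pf Put $v_{ij}=(z_i+z_j-1)_+$. The concave function $J(z)=w\cdot z-\frac1{2\rho}\sum_{(i,j)\in E}v_{ij}^2$ has a $(2\Delta/\rho)$-Lipschitz gradient. So $\lceil\Delta/\rho^2\rceil$ steps of projected gradient ascent on $[0,1]^V$, started at $0$, give $z$ with $J(z)\ge\LP(G)-\rho|V|$. Each step is local. Let $v_i=\max_jv_{ij}$ and $y_i=(z_i-v_i)_+$. Then $y$ is feasible. Since $|w_i|v_i\le\rho w_i^2+v_i^2/(4\rho)$, we have $w\cdot y\ge J(z)-\rho\sum_iw_i^2$. \eproof

For a graph $\Gamma$, let $\uncut(\Gamma)$ be the number of edges missed by a maximum cut.

\begin{theorem}[\cite{BK}]\label{thm:BK}
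There are constants $u_1<u_2$ such that it is NP-hard to distinguish $3$-regular graphs $\Gamma$ on $N$ nodes with $\uncut(\Gamma)\le u_1N$ from those with $\uncut(\Gamma)\ge u_2N$.
\end{theorem}

\section{LP: Fractional optima and hardness of MWIS}\label{sec:hard}

The perturbation in alternative (A) uses a particular field law. Its tail $\pi_\infty$, constructed in Lemma \ref{lem:path}, is the limiting tail of the bonus at the end of a long path.

Fix $\eps\in\{\frac12,\frac13,\dots\}$. Give each node $v$ of $G$ three independent variables: a weight $W_v$, a mark $D_v\sim{\rm Bernoulli}(\eps)$, and a variable $Y_v$ with tail $\pi_\infty$. We call these the {\em environment}. Delete the nodes with $D_v=1$. A surviving node with a deleted neighbor is a {\em port}, and each port $v$ receives the field $Y_v$. The resulting weighted graph $G^\eps$ is the {\em thinning} of $G$. Ports have degree at most $\Delta-1$ in it. This section proves the following.

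\begin{theorem}\label{thm:hard}
Suppose that for some $\eps$ and $c_0>0$ there are graphs $G_n$, with maximum degree at most $\Delta$ and girth tending to infinity, such that the expected number of fractional nodes of $G_n^\eps$ is at least $c_0|V(G_n)|$. Then (B) holds.
\end{theorem}

\noindent{\em Proof of Theorem \ref{thm:main}.} Suppose the hypothesis of Theorem \ref{thm:hard} fails for every $\eps$. Solve \LP\ on $G^\eps$ and return the nodes with $x_v=1$. The weight of this set is at least $\LP(G)$ minus the total weight of the deleted nodes, the ports and the fractional nodes. The first two classes have expected weight $O(\eps|V|)$. By Cauchy--Schwarz, the third has expected weight $o(|V|)$ as the girth grows, uniformly in $G$. Since $\E\LP(G)\ge|V|\,\E W_v/(\Delta+1)$, (A) follows. \eproof

\subsection{Pendant paths}

If $X$ has tail $F$ and $W\sim\nu$ is independent of $X$, then $(W-X)_+$ has tail
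\[
TF=\bar\nu-HF,\qquad\text{where}\quad HF(t)=\int_0^\infty\nu(t+s)F(s)\,ds .
\]
By Lemma \ref{lem:bonus}, $\pi_k=T^k0$ is the tail of the bonus of an end node of a path with $k$ nodes. Attaching such a path to a node acts as a field with tail $\pi_k$.

\begin{lemma}\label{lem:path}
There are $\lambda\in(0,1)$ and a unit vector $\psi>0$ in $L^2(0,b)$ such that $\lambda^{-k}H^kF\to\ip F\psi\psi$ for all $F\in L^2(0,b)$. The tails $\pi_k$ converge in $L^1$ and $L^2$ to a tail $\pi_\infty=T\pi_\infty$, and
\begin{equation}\label{eq:Tk}
T^kF-\pi_\infty=(-H)^k(F-\pi_\infty).
\end{equation}
Moreover $0<\pi_k(0)<1$ for $2\le k\le\infty$.
\end{lemma}
\pf The operator $H$ is self-adjoint and Hilbert--Schmidt, since $\int t\,\nu(t)^2dt<\infty$. The kernel of $H^2$ is positive on $(0,b)^2$. By the Perron--Frobenius theorem for such kernels (Jentzsch's theorem), the top eigenvalue $\lambda^2$ of $H^2$ is simple and has a positive eigenfunction $\psi$. Then $H\psi$ is a nonnegative eigenfunction for $\lambda^2$, so $H\psi=\lambda\psi$. The first claim follows from the spectral theorem.

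We have $\lambda\int\psi=\int\bar\nu\psi<\infty$, and $\bar\nu<1$ on $(0,b)$. Hence $\lambda<1$. So $\pi_\infty=(1+H)^{-1}\bar\nu$ exists, satisfies (\ref{eq:Tk}), and is the $L^2$ limit of the $\pi_k$. Convergence in $L^1$ follows because $\pi_k\le\bar\nu$. Finally, $\pi_k(0)=\Pr(W>X)$ where $X$ has tail $\pi_{k-1}\le\bar\nu$. This is at least $\frac12$. For $k\ge2$ it is less than $1$, because $X$ is not identically zero and $\nu$ charges every interval $(0,t)$. \eproof

\subsection{The two phases of the double cover}

Let $G_n$ be as in Theorem \ref{thm:hard}. We may assume it has no isolated nodes. Put $m=|V(G_n)|$. A graph with a fractional node has a cycle, so $m\to\infty$.

Let $B$ be the bipartite double cover of $G_n$. It has an {\em even} and an {\em odd} copy of each node, and copies of opposite parity are adjacent when the originals are. Put $\chi_v=1$ for even $v$ and $\chi_v=-1$ for odd $v$. Unless stated otherwise, the $2m$ nodes of $B$ get independent environments. Let $w$ be the weights of $B^\eps$, fields included. Let $m'$ be the expected number of even ports, so that $\eps m/2\le m'\le m$.

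For a {\em bias} $h\in\mathbb R$, let $w^h=w+h\chi$ and let $x^h$ be the MWIS of $B^\eps$ for $w^h$. The {\em loss} of an independent set is the optimum minus its weight. We say that $x$ is {\em above} $x'$ at $v$ if $\chi_v(x_v-x'_v)>0$. The next lemma is an approximate form of Topkis's monotonicity theorem \cite{Top}.

\begin{lemma}\label{lem:order}
Let $h<h'$. Suppose $x$ has loss $a$ for $w^h$ and $x'$ has loss $a'$ for $w^{h'}$. Then $x$ is above $x'$ at no more than $(a+a')/(h'-h)$ nodes.
\end{lemma}
\pf Let $z$ equal $x-x'$ at the nodes where $x$ is above $x'$, and $0$ elsewhere. Since $B$ is bipartite, $x-z$ and $x'+z$ are independent sets. Hence $w^h\cdot z\ge-a$ and $w^{h'}\cdot z\le a'$. Subtracting gives $(h'-h)\,\chi\cdot z\le a+a'$. \eproof

We also need local approximations to $x^h$. In the {\em doubled} environment, the two copies of each node of $G_n$ share the same variables.

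\begin{lemma}\label{lem:tilde}
For all $h$ and $\rho>0$ there is $R$ such that, for large $n$, there is an independent set $\tilde x^h$ of $B^\eps$ with two properties. Each $\tilde x^h_v$ depends only on the environment within distance $R$ of $v$. The expected loss of $\tilde x^h$ for $w^h$ is at most $\rho m$, in both the independent and the doubled environment.
\end{lemma}
\pf Take $y$ from Lemma \ref{lem:local}, with a smaller $\rho$. For $U\in[0,1]$, select the even nodes with $y_v>U$ and the odd nodes with $y_v>1-U$. This is an independent set, and its average over $U$ is $y$. So for some fixed $U$ its expected weight is at least $\E[w^h\cdot y]$. When the girth is large, the environment in a ball of radius $R$ has the same law in the two cases. The same $U$ therefore works for both. \eproof

For an even port $p$, let $C_p^h=(W_p+h-\theta_p^h)_+$ be its bonus for $w^h$ with its own field removed. Applying Lemma \ref{lem:order} with $a=a'=0$, for each value of $w_p$, shows that $C_p^h$ is nondecreasing in $h$. Define
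\[
f_n^h(t)=\frac1{m'}\,\E\,\#\{\text{even ports }p:\ C_p^h>t\},\qquad A_n(h)=\frac1m\,\E[w^h\cdot x^h].
\]
The $f^h_n$ are uniformly Lipschitz in $t$ and bounded by $\bar\nu(t-|h|)$. The $A_n$ are convex, even and uniformly Lipschitz. Pass to a subsequence along which $A_n\to A$, and $f_n^h\to f^h$ for all rational $h$. All biases below are rational. The two {\em phases} are described by the tails
\[
f^+=\lim_{h\downarrow0}f^h,\qquad f^-=\lim_{h\uparrow0}f^h,\qquad f^-\le f^+ .
\]

\begin{lemma}\label{lem:phases}
$\|f^+-f^-\|_1>0$.
\end{lemma}

We prove this in Section \ref{ssec:remaining}.

\subsection{Proof of Theorem \ref{thm:hard}}

\noindent{\bf Choice of path lengths.} For even $L$, put
\[
f_L^\pm=T^Lf^\pm,\qquad d=f_L^+-f_L^-\ge0,\qquad \bar f=\tfrac12(f_L^++f_L^-).
\]
Let $a_0=\ip{\frac12(f^++f^-)-\pi_\infty}{\psi}$. Take $k=L$ if $a_0\ge0$ and $k=L+1$ otherwise. By Lemma \ref{lem:path}, as $L\to\infty$,
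\begin{gather*}
d=\lambda^L\big(\ip{f^+-f^-}\psi\,\psi+o(1)\big),\qquad \bar f-\pi_\infty=\lambda^L\big(a_0\psi+o(1)\big),\\
\pi_k-\pi_\infty=(-1)^{k+1}\lambda^k\big(\ip{\pi_\infty}\psi\,\psi+o(1)\big).
\end{gather*}
Set
\[
\beta=\frac{3|a_0|\lambda^{L-k}}{\ip{\pi_\infty}\psi},\qquad \varphi=\pi_\infty-\frac\beta3(\pi_k-\pi_\infty).
\]
Then $\|\bar f-\varphi\|=o(\lambda^L)$. By Lemma \ref{lem:phases}, $\|d\|$ is of exact order $\lambda^L$. We can therefore fix an even $L\ge2$ with
\begin{equation}\label{eq:tau}
\tau:=\frac{3\|\bar f-\varphi\|}{2\|d\|}\le\frac{u_2-u_1}{8}.
\end{equation}
From now on, constants in $O(\cdot)$ may depend on $\Delta,\nu,\eps,L,\beta$.

\medskip\noindent{\bf The instance.} Let $\Gamma$ be a $3$-regular graph on $N$ nodes. Replace $G_n$ by $N$ disjoint copies of itself. This leaves $f_n^h$, $A_n$ and $m'/m$ unchanged, and ensures $m\ge N$. Terms $o(\cdot)$ refer to $n\to\infty$ and are uniform in $\Gamma$. Given a small rational $\delta>0$ and a large integer $\Lambda$, build a random graph $G_\Gamma$ as follows.
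\begin{itemize}
\item[(i)] For each $u\in\Gamma$, take a copy of $B$ and delete each node with probability $\eps$. This is {\em block} $u$.
\item[(ii)] Attach a path with $L$ nodes to each even port. Its far end is called a {\em terminal}.
\item[(iii)] For each edge $(u,v)$ of $\Gamma$, add $\lfloor\delta m'\rfloor$ edges, each joining uniformly chosen unused terminals of blocks $u$ and $v$.
\item[(iv)] In each block, attach a path with $k$ nodes to $\lfloor\beta\delta m'\rfloor$ uniformly chosen unused terminals. Attach a path with $\Lambda$ nodes to every remaining terminal and to every odd port.
\end{itemize}
All nodes get i.i.d.\ weights with law $\nu$. The maximum degree is at most $\Delta$. The number of ports in a block is concentrated around $m'$, so some block runs out of terminals only with probability $Ne^{-\Omega(m)}$. In that case we output the empty graph, here and below. This affects all expectations by $o(1)$.

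\medskip\noindent{\bf Interpolation.} Fix a maximum cut $\sigma\in\{\pm1\}^\Gamma$. For $s\in[0,1]$ and $h\ge0$ we define a system $\mathcal S(s,h)$. Carry out (i) and (ii), put independent fields with tail $\pi_\infty$ on the odd ports, and give block $u$ the bias $\sigma_uh$. The paths are not biased. Then place the following items on distinct, uniformly chosen terminals.
\begin{itemize}
\item For each edge $(u,v)$ of $\Gamma$, a Poisson$(s\delta m')$ number of edges between blocks $u$ and $v$.
\item In each block, a Poisson process of strictly positive fields. The mean number of fields exceeding $t$ is $m'\varphi_s(t)$, where
\[
\varphi_s=\big(1-(3+\beta)s\delta\big)\pi_\infty+\beta s\delta\,\pi_k=\pi_\infty-3s\delta\varphi .
\]
\end{itemize}
Terminals that receive no item are {\em free}. For small $\delta$ they form a positive fraction, because $\pi_\infty(0)<1$. Let $\Phi_h(s)$ be the expected optimum of $\mathcal S(s,h)$.

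By Lemma \ref{lem:bonus}(c), the paths of step (iv) act as fields. Replacing $\pi_\Lambda$ by $\pi_\infty$ changes the expected optimum by at most $\|\pi_\Lambda-\pi_\infty\|_1$ per port. The resulting model and $\mathcal S(1,0)$ place their items exchangeably, and the numbers of items agree up to $o(m)$ per block. Hence
\begin{equation}\label{eq:real}
\E\alpha(G_\Gamma)=\Phi_0(1)+c_1Nm+O(Nm\|\pi_\Lambda-\pi_\infty\|_1)+o(Nm),
\end{equation}
where $c_1$ accounts for the optima of those paths and does not depend on $\Gamma$.

At $s=0$ we may similarly give every terminal an independent field with tail $\pi_\infty$. Since $T^L\pi_\infty=\pi_\infty$, each block then becomes a copy of $B^\eps$. Thus
\begin{equation}\label{eq:start}
\Phi_h(0)=Nm\big(A_n(h)+c_2\big)+o(Nm),
\end{equation}
with $c_2$ independent of $h$ and $\Gamma$.

Let $F_u(t)$ be the fraction of free terminals of block $u$ whose bonus in $\mathcal S(s,h)$ exceeds $t$. Differentiating in the Poisson means amounts to placing one more item on uniformly chosen free terminals. So Lemma \ref{lem:bonus}(b) and (\ref{eq:min}) give
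\begin{equation}\label{eq:deriv}
\Phi_h'(s)=-\delta m'\,\E\,Q(F)+o(1),\qquad Q(F)=\sum_{(u,v)\in E(\Gamma)}\ip{F_u}{F_v}-3\sum_u\ip{F_u}\varphi .
\end{equation}
The next lemma, proved in Section \ref{ssec:remaining}, confines the random tails $F_u$.

\begin{lemma}\label{lem:sandwich}
For every $\xi>0$ there is an integer $K$ such that the following holds for all small enough $\delta$ and then all large enough $n$, uniformly in $s,\Gamma,u$.
\begin{itemize}
\item[(a)] If $h=0$, then $\E\|(F_u-f_L^+)_+\|_1+\E\|(f_L^--F_u)_+\|_1\le\xi$.
\item[(b)] If $h=2K\delta$, then $\E\|F_u-f_L^{\sigma_u}\|_1\le\xi$.
\end{itemize}
\end{lemma}

Suppose first that $f_L^-\le F_u\le f_L^+$ for all $u$. Write $F_u=\bar f+\zeta_ud/2$ with $\zeta_u(t)\in[-1,1]$. Since $\Gamma$ is $3$-regular,
\[
Q(F)=\tfrac32N\|\bar f\|^2-3N\ip{\bar f}\varphi+\frac14\int d(t)^2\!\!\sum_{(u,v)\in E(\Gamma)}\!\!\zeta_u(t)\zeta_v(t)\,dt+\frac32\sum_u\ip{\bar f-\varphi}{\zeta_ud}.
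\]
The last term is at most $\tau N\|d\|^2$ in absolute value. The sum under the integral is affine in each $\zeta_u(t)$. Its minimum over the cube is therefore $2\,\uncut(\Gamma)-\frac32N$, attained at $\zeta=\sigma$. So, for a constant $q$,
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(F)&\ge qN+\|d\|^2\big(\tfrac12\uncut(\Gamma)-\tau N\big),\\
Q\big((f_L^{\sigma_u})_u\big)&\le qN+\|d\|^2\big(\tfrac12\uncut(\Gamma)+\tau N\big).
\end{aligned}
\end{equation}
Tails are bounded by $1$, so changing one $F_u$ changes $Q$ by at most a constant times the $L^1$ size of the change. We may thus combine (\ref{eq:Q}) with Lemma \ref{lem:sandwich} at a cost of $O(\xi N)$.

\medskip\noindent{\bf Upper bound.} By (\ref{eq:deriv}), (\ref{eq:Q}) and Lemma \ref{lem:sandwich}(a),
\begin{equation}\label{eq:upper}
\Phi_0(1)-\Phi_0(0)\le-\delta m'\Big[qN+\|d\|^2\big(\tfrac12\uncut(\Gamma)-\tau N\big)-O(\xi N)\Big].
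\end{equation}

\noindent{\bf Lower bound.} Take $h=2K\delta$. In the same way, Lemma \ref{lem:sandwich}(b) gives
\begin{equation}\label{eq:lower}
\Phi_h(1)-\Phi_h(0)\ge-\delta m'\Big[qN+\|d\|^2\big(\tfrac12\uncut(\Gamma)+\tau N\big)+O(\xi N)\Big].
\end{equation}
It remains to remove the bias. Let $x$ be the optimum of $\mathcal S(1,h)$, and let $M_u=\sigma_u\sum_v\chi_vx_v$, summed over block $u$. Then $\Phi_0(1)\ge\Phi_h(1)-h\sum_u\E M_u$.

Step 1 of the proof of Lemma \ref{lem:sandwich} shows that the restriction of $x$ to block $u$ has expected loss $O(\delta m)$ for $w^{\sigma_uh}$. Evaluating this set at the bias $\sigma_uh_1$, for a fixed $h_1>h$, gives
\[
(h_1-h)\,\E M_u\le m\big(A_n(h_1)-A_n(h)+O(\delta)\big).
\]
Let $n\to\infty$, then $\delta\to0$, then $h_1\to0$. We find that $\E M_u\le m(A'(0+)+\xi/K)$ for small $\delta$ and large $n$. On the other hand, (\ref{eq:start}) and convexity give $\Phi_h(0)-\Phi_0(0)\ge NmhA'(0+)-o(Nm)$. Hence
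\[
\Phi_0(1)-\Phi_0(0)\ge\Phi_h(1)-\Phi_h(0)-3\xi\delta Nm .
\]
So (\ref{eq:lower}) also holds with $\Phi_0$ in place of $\Phi_h$.

\medskip\noindent{\bf Conclusion.} Choose $\xi$ small, then $K$, then $\delta$, then $\Lambda$ large. By (\ref{eq:tau})--(\ref{eq:start}), (\ref{eq:upper}) and (\ref{eq:lower}), for every large $n$ there is a number $a_n$, independent of $\Gamma$, such that
\[
\frac{\E\alpha(G_\Gamma)}{Nm}\ \begin{cases}\ge a_n+c_3&\text{if }\uncut(\Gamma)\le u_1N,\\ \le a_n-c_3&\text{if }\uncut(\Gamma)\ge u_2N.\end{cases}
\]
Here $c_3=\delta\eps\|d\|^2(u_2-u_1)/32$. Also, $G_\Gamma$ has at most $c_4Nm$ nodes. Neither $c_3$ nor $c_4$ depends on $n$.

Now let $g$ be given. For large $n$, every cycle of $G_\Gamma$ shorter than $g$ uses an edge from step (iii). There are $O_g(Nm^j)$ possible such cycles with $j$ of these edges, and each is present with probability $O_g(m^{-j})$. Deleting the step (iii) edges that lie on short cycles therefore changes $\E\alpha(G_\Gamma)$ by $O_g(N)=o(Nm)$. It leaves a graph in $\cG(\Delta,g)$.

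Fix one sufficiently large $n$. The graph $G_n$ and rational approximations of the constants are finite data, so $G_\Gamma$ can be sampled in time polynomial in $N$. Let $\delta_0=c_3/(4c_4\E W_v)$. Run a $(1\pm\delta_0)$-approximation algorithm on a large constant number of independent samples, and average the results. This estimates $\E\alpha(G_\Gamma)/(Nm)$ to within $c_3/2$ with probability at least $2/3$, and so decides the problem of Theorem \ref{thm:BK}. Hence ${\sf NP}\subseteq{\sf BPP}$, which implies ${\sf NP}={\sf RP}$. \eproof

\subsubsection{Remaining proofs}\label{ssec:remaining}

\noindent{\em Proof of Lemma \ref{lem:phases}.} Fix a small $h>0$. Constants $c,c',c''$ below are positive and independent of $h$ and $n$.

{\em Step 1: the biased optima differ.} Work in the doubled environment, and let $y$ be the \LP\ optimum of $G_n^\eps$. Let $x'$ consist of the even copies of nodes with $y_v\ge\frac12$ and the odd copies of nodes with $y_v=1$. Let $x''$ be its mirror image. Both are independent sets of weight $2\LP(G_n^\eps)$. They are optimal, because averaging the two sides of any independent set of $B^\eps$ gives a feasible point of \LP. The expected sum of $x'-x''$ over even nodes is at least $c_0m$.

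Apply Lemma \ref{lem:order} to the pairs $(x',\tilde x^{h/2})$ and $(\tilde x^{-h/2},x'')$ from Lemma \ref{lem:tilde}. It shows that the expected sum of $\tilde x^{h/2}-\tilde x^{-h/2}$ over even nodes is at least $(c_0-4\rho/h)m$. By locality this expectation is the same in the independent environment. There we apply Lemma \ref{lem:order} to $(\tilde x^{h/2},x^h)$ and $(x^{-h},\tilde x^{-h/2})$. Taking $\rho$ small, we get for large $n$
\[
\sum_{a\text{ even}}\Pr(x_a^h\ne x_a^{-h})\ge c_0m/2 .
\]

{\em Step 2: some bonuses differ.} For a surviving even node $a$ we have $x_a^h=\bone[w_a+h>\theta_a^h]$. The weight $W_a$ has a bounded density and is independent of $\theta_a^{\pm h}$. So for small $h$, the expected sum of $|\theta_a^h-\theta_a^{-h}|$ over surviving even nodes is at least $cm$.

List the neighbors of $a$ in $B$ as $j_1,j_2,\dots$. Let $Z_{a,l}$ be the absolute difference between the bonuses of $j_l$ in $B^\eps-a-j_1-\dots-j_{l-1}$ at the biases $h$ and $-h$. Set $Z_{a,l}=0$ if $j_l$ is deleted. By Lemma \ref{lem:bonus}(a), $\sum_{a,l}\E Z_{a,l}\ge cm$. Removing the field of $j_l$ can only increase $Z_{a,l}$.

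{\em Step 3: they differ at ports.} Given $(a,l)$, modify the environment as follows. Set $D=1$ on $a,j_1,\dots,j_{l-1}$, and set $Y=0$ on the nodes that thereby become ports. The new thinning is exactly $B^\eps-a-j_1-\dots-j_{l-1}$, and $j_l$ is a port in it if it survives.

Only variables within distance $2$ of $a$ are changed. Each is set to a value of probability at least $\min(\eps,1-\pi_\infty(0))>0$. So the law of the modified environment is at most a constant times the original law. Each odd node occurs as $j_l$ for at most $\Delta$ pairs $(a,l)$. Hence the expected sum, over odd ports, of the difference between the two field-free bonuses is at least $c'm$.

By the symmetry of $B$, the same holds for even ports. Since $C_p^h\ge C_p^{-h}$, this says $\|f_n^h-f_n^{-h}\|_1\ge c''$. Let $n\to\infty$ and then $h\to0$. \eproof

\noindent{\em Proof of Lemma \ref{lem:sandwich}.} Fix a block $u$, and put $a=\sigma_uh$ and $\eta=K\delta$. We show that
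\begin{equation}\label{eq:goal}
\E\|(F_u-T^Lf^{a+\eta})_+\|_1\quad\text{and}\quad\E\|(T^Lf^{a-\eta}-F_u)_+\|_1
\end{equation}
are as small as we wish when $K$ is large, then $\delta$ small, then $n$ large. Both parts follow from this. Indeed, as $\delta\to0$, the tails $f^{a\pm\eta}$ tend in $L^1$ to $f^\pm$ if $h=0$, and both tend to $f^{\sigma_u}$ if $h=2\eta$. We treat the first quantity in (\ref{eq:goal}). The second is handled in the same way, with the inequalities reversed and $a-\eta$ in place of $a+\eta$.

{\em Step 1: a reference block.} In the {\em reference} version of block $u$, the terminals carry independent fields with tail $\pi_\infty$ and no edges. The path at an even port $p$ then acts as a field $Y_p$ with tail $\pi_\infty$. So the reference block is a copy of $B^\eps$, with weights $w^a$.

Both versions place their items exchangeably, and their intensities differ by $O(\delta m)$. We can therefore couple them, independently of all the weights $W$, so that the set $S$ of terminals where they differ has $\E|S|=O(\delta m)$.

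Let $x$ be the optimum of $\mathcal S(s,h)$. On the block and its paths, we could replace $x$ by the reference optimum with $S$ removed. Conversely, $x$ with $S$ removed has the same weight in both versions. Hence the restriction of $x$ to the block has loss at most $2\sum_{v\in S}W_v$ for $w^a$. In expectation this is $O(\delta m)$.

Take $\tilde x=\tilde x^{a+\eta/2}$ from Lemma \ref{lem:tilde}, with $\rho=\delta$. By Lemma \ref{lem:order}, in expectation,
\begin{equation}\label{eq:above}
\#\{v: x\text{ is above }\tilde x\text{ at }v\}+\#\{v:\tilde x\text{ is above }x^{a+\eta}\text{ at }v\}=O(m/K).
\end{equation}

{\em Step 2: from sets to bonuses.} For an even port $p$, let $\tilde x_p(y)$ be the value of $\tilde x_p$ when $W_p$ is set to $y$ and $Y_p$ to $0$. Define the local variable
\[
\tilde C_p=\int_0^{W_p}\tilde x_p(y)\,dy .
\]
Let $\mathcal A_p$ be the event that the terminal of $p$ is free and not in $S$. On $\mathcal A_p$, let $C_p=(W_p+a-\theta_p)_+$ be the bonus of $p$ in $\mathcal S(s,h)$ with its path removed. Put
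\[
e_p(y)=\bone_{\mathcal A_p}\,\bone[y+a>\theta_p]\,\big(1-\tilde x_p(y)\big).
\]
The function $e_p$ depends neither on $W_p$ nor on the weights of the path at $p$.

On $\mathcal A_p$, the path exerts zero field on $p$ with probability $1-\pi_L(0)>0$. In that case $x_p=\bone[W_p+a>\theta_p]$ and $\tilde x_p=\tilde x_p(W_p)$. So (\ref{eq:above}) gives
\[
\E\sum_p\int e_p(y)\,\nu(y)\,dy=O(m/K).
\]
On the other hand, $C_p$ is within $|a|$ of $\int_0^{W_p}\bone[y+a>\theta_p]\,dy$. Averaging over $W_p$,
\[
\E\sum_p\bone_{\mathcal A_p}(C_p-\tilde C_p)_+\le|a|m+\E\sum_p\int e_p(y)\,\bar\nu(y)\,dy .
\]
By admissibility, the finite measure $\bar\nu(y)dy$ is absolutely continuous with respect to $\nu(y)dy$. So for each $\xi'>0$ there is $K'$ such that $\int e\bar\nu\le\xi'+K'\int e\nu$ for all functions $0\le e\le1$. The last display is therefore at most $3\xi'm$ for large $K$ and small $\delta$.

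The same argument applies to the second term of (\ref{eq:above}), using $\Pr(Y_p=0)>0$. It gives $\E\sum_p(\tilde C_p-C_p^{a+\eta})_+\le3\xi'm$.

{\em Step 3: from ports to terminals.} Let $W_1,\dots,W_L$ be the weights along the path at $p$, starting next to $p$. By Lemma \ref{lem:bonus}(c), on $\mathcal A_p$ the terminal has bonus $\Psi_p(C_p)$, where
\[
\Psi_p(c)=\big(W_L-\cdots(W_2-(W_1-c)_+)_+\cdots\big)_+ .
\]
This map is $1$-Lipschitz, and it is nondecreasing because $L$ is even.

Let $P_0$ be the set of even ports whose terminal has zero field in the reference block. Outside $S$, these are exactly the ports with a free terminal. Also $|P_0|$ is concentrated around $(1-\pi_\infty(0))m'$. Let $\tilde F$ be the empirical tail of $\Psi_p(\tilde C_p)$ over $p\in P_0$. By Step 2,
\[
\E\|(F_u-\tilde F)_+\|_1=O(\xi'+\delta).
\]

For each $t$, $|P_0|\tilde F(t)$ is a sum of indicators that are local functions of independent variables on a graph of bounded degree. Its variance is $O_R(m)$, where $R$ is the radius of $\tilde x$. Since $\E\tilde F\le\bar\nu$, dominated convergence gives $\E\|\tilde F-\E\tilde F\|_1=o(1)$.

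Finally, $C_p^{a+\eta}$ is independent of $\Psi_p$ and of the field at the terminal of $p$. So the mean empirical tail of $\Psi_p(C_p^{a+\eta})$ over $P_0$ is $T^Lf^{a+\eta}+o(1)$. By Step 2 again, $\|(\E\tilde F-T^Lf^{a+\eta})_+\|_1=O(\xi')$. These three estimates bound the first quantity in (\ref{eq:goal}). \eproof

\section{LP for Exponential Weights}\label{sec:exp}

In this section and in the appendix, the weights are i.i.d.\ exponential with mean $1$.

\subsection{Results}

\noindent{\bf Degree at most four.} Here \LP\ leaves only small pieces of the graph undecided.

\begin{theorem}\label{thm:four}
There are absolute constants $g_0,C$ and $c>0$ such that, for $g\ge g_0$, every $G\in\cG(4,g)$ has the following properties.
\begin{itemize}
\item[(a)] Each node is fractional with probability at most $Ce^{-cg}$.
\item[(b)] Each node lies in a connected set of more than $Cj$ fractional nodes with probability at most $C2^{-j}$, for all $j\ge1$.
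\end{itemize}
Consequently, solving \LP\ and searching each fractional component exhaustively returns the exact MWIS, and takes polynomial time with probability at least $1-1/|V|$.
\end{theorem}

\noindent{\bf Degree at least five.} One more neighbor destroys even approximability.

\begin{theorem}\label{thm:five}
For every $\Delta\ge5$, alternative (B) of Theorem \ref{thm:main} holds.
\end{theorem}

\subsubsection{Outline of proof}

For Theorem \ref{thm:four}, we trap the dual solution of \LP\ between consecutive max-product messages (Lemma \ref{lem:dual}). These messages contract on every tree of maximum degree $4$ (Lemma \ref{lem:contract}). It follows that long fractional paths are unlikely, even after summing over all routes (Lemma \ref{lem:block}). A large fractional component would contain many well-separated such paths.

For Theorem \ref{thm:five}, by Theorem \ref{thm:main} it is enough to exhibit an integrality gap. On a random $5$-regular graph, the oscillation of max-product gives a fractional solution whose value exceeds the interpolation bound on $\alpha$.

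\appendix
\section{Proofs of Theorems \ref{thm:four} and \ref{thm:five}}

\subsection{Useful properties}

The max-product messages of \cite{SS}, indexed here from time $0$, are
\[
\gamma^0_{i\to j}=0,\qquad\gamma^{t+1}_{i\to j}=\Big(W_i-\sum_{l\in\cN(i)-j}\gamma^t_{l\to i}\Big)_+ .
\]
By induction, the even iterates increase, the odd iterates decrease, and the even ones lie below the odd ones.

Suppose the relevant neighborhood is a tree. By memorylessness \cite{GNS}, $\gamma^t_{i\to j}$ is then exponential with some probability $2q^t_{i\to j}$, and zero otherwise. Thus $\E e^{-\gamma}=1-q$ and $\E\gamma=2q$, and
\begin{equation}\label{eq:q}
q^{t+1}_{i\to j}=\frac12\prod_{l\in\cN(i)-j}(1-q^t_{l\to i}).
\end{equation}

Ignoring isolated nodes, the dual of \LP\ minimizes $\sum_ey_e$ over $y\ge0$ subject to $\sum_{e\ni i}y_e\ge W_i$. Let $x,y$ be primal and dual optima. Then $x_i>0$ implies $\sum_{e\ni i}y_e=W_i$, and $y_{ij}>0$ implies $x_i+x_j=1$.

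\begin{lemma}\label{lem:dual}
If $j$ is fractional, $i\in\cN(j)$ and $D$ is even, then $\gamma^D_{i\to j}\le y_{ij}\le\gamma^{D+1}_{i\to j}$.
\end{lemma}
\pf We prove two claims for all edges, by induction on $t$. For even $t$, $x_i<1$ implies $y_{ij}\ge\gamma^t_{i\to j}$. For odd $t$, $x_i>0$ implies $y_{ij}\le\gamma^t_{i\to j}$. The case $t=0$ is clear.

Let $t$ be odd and $x_i>0$. Every neighbor $l$ has $x_l<1$, so $y_{ij}=W_i-\sum_{l\ne j}y_{li}\le\gamma^t_{i\to j}$.

Let $t$ be even and $x_i<1$. Every neighbor $l$ has $y_{li}=0$ or $x_l>0$, so $y_{li}\le\gamma^{t-1}_{l\to i}$. Dual feasibility then gives $y_{ij}\ge\gamma^t_{i\to j}$.

Finally, if $x_j=\frac12$, then $x_i<1$, and either $y_{ij}=0$ or $x_i>0$. \eproof

The next lemma uses a potential function, as is customary in correlation decay arguments (see, e.g., \cite{LLY}).

\begin{lemma}\label{lem:contract}
Let $k\le3$, $q_1,\dots,q_k\in[\frac1{16},\frac12]$ and $q=\frac12\prod_l(1-q_l)$. Then $q\in[\frac1{16},\frac12]$ and, with $\kappa=0.999$,
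\begin{equation}\label{eq:contract}
\sum_i\Big(\frac12\prod_{l\ne i}(1-q_l)\Big)(1+q_i)\le\kappa(1+q).
\end{equation}
\end{lemma}
\pf The range of $q$ is clear. Put $a_i=q_i/(1-q_i)\in[\frac1{15},1]$. The left side of (\ref{eq:contract}) equals $q\,(k+2\sum_ia_i)$, while $1+q=q\,(1+2\prod_i(1+a_i))$. The second bracket is at most $17$. It exceeds the first by at least $3-k+2\sum_{i<l}a_ia_l\ge\frac6{225}$. \eproof

In the coordinates $\log(1+q)$, inequality (\ref{eq:contract}) says that (\ref{eq:q}) is a $\kappa$-contraction in the supremum norm. So on any graph of maximum degree $4$, (\ref{eq:q}) has a unique fixed point $q^*$ with entries in $[\frac1{16},\frac12]$, and $|q^t-q^*|=O(\kappa^t)$. In particular, for even $D$ and girth at least $2D+4$,
\begin{equation}\label{eq:width}
\E\big(\gamma^{D+1}_{i\to j}-\gamma^D_{i\to j}\big)=O(\kappa^D).
\end{equation}

\subsection{Fractional paths}

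Consider a path $P=(v_0,\dots,v_{\ell+1})$, with {\em interior} $v_1,\dots,v_\ell$. Let $S_j^-$ be the sum of $\gamma^D_{i\to v_j}$ over the neighbors $i\ne v_{j\pm1}$ of $v_j$. Define $S_j^+$ in the same way with $\gamma^{D+1}$. Let $\mathcal E(P)$ be the event that there are $y_0,\dots,y_\ell\ge0$ with
\[
W_{v_j}-y_{j-1}-y_j\in[S_j^-,S_j^+]\qquad\text{for }1\le j\le\ell .
\]
By Lemma \ref{lem:dual}, $\mathcal E(P)$ occurs whenever the interior of $P$ is fractional. It depends only on the weights within distance $r=D+1$ of the interior.

\begin{lemma}\label{lem:block}
There are $\ell$ and an even $D$ such that, in every graph of maximum degree $4$ and large enough girth, $\sum_P\Pr(\mathcal E(P))\le\frac12$. The sum is over the paths with $\ell$ interior nodes and a given first edge $(v_0,v_1)$.
\end{lemma}
\pf Let $\mathcal K\subset\mathbb R^\ell$ be the cone generated by the $\ell+1$ vectors $e_1,\ e_1+e_2,\ \dots,\ e_{\ell-1}+e_\ell,\ e_\ell$. By Carath\'eodory's theorem, it is covered by the $\ell+1$ cones obtained by omitting one generator. Each of these has determinant $\pm1$ and at least $\ell-2$ generators with coordinate sum $2$. So a vector $X$ of i.i.d.\ exponentials satisfies $\Pr(X\in\mathcal K)\le4(\ell+1)2^{-\ell}$.

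Condition on the weights outside the interior of $P$. For large girth these determine the $S_j^\pm$. The event $\mathcal E(P)$ requires the vector $(W_{v_j}-S_j^-)_j$ to be nonnegative, which has probability $\exp(-\sum_jS_j^-)$. Given that, the vector has the law of $X$. It must also lie within $\ell^1$ distance $\sum_j(S_j^+-S_j^-)$ of the closed cone $\mathcal K$. By (\ref{eq:width}) this distance tends to $0$ in mean as $D\to\infty$. Hence, uniformly in the graph and the path,
\[
\Pr(\mathcal E(P))\le4(\ell+1)\prod_{j=1}^\ell\Big(\frac12\prod_{i\in\cN(v_j)-\{v_{j-1},v_{j+1}\}}(1-q^*_{i\to v_j})\Big)+o_D(1).
\]
Applying (\ref{eq:contract}) $\ell$ times, the products sum over $P$ to at most $\frac32\kappa^\ell$. So the total is at most $6(\ell+1)\kappa^\ell+3^\ell o_D(1)$. Choose $\ell$ and then $D$. \eproof

\subsection{Proof of Theorem \ref{thm:four}: putting things together}

If $j$ is fractional, then by Lemma \ref{lem:dual} $W_j$ lies between $\sum_i\gamma^D_{i\to j}$ and $\sum_i\gamma^{D+1}_{i\to j}$. For girth at least $2D+4$ these sums are independent of $W_j$. So (\ref{eq:width}) proves (a).

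For (b), fix $\ell,D$ from Lemma \ref{lem:block}, and put $r=D+1$. Call a path with $k\ell$ interior nodes a {\em segment}. Choose $k$ so large that
\[
4eM\,2^{-k}\le\tfrac12,\qquad\text{where }M=k\ell\,4^{2r+1}.
\]
Take $g_0$ large compared with $k\ell+r$. Cut the interior of a segment $P$ into $k$ consecutive pieces of $\ell$ nodes. The event $\mathcal E(P)$ implies the events of the pieces, and these depend on disjoint sets of weights. So $\sum_P\Pr(\mathcal E(P))\le4\cdot2^{-k}$, summing over the segments with a given first node.

Let $v$ be fractional, and start with $Z=\{v\}$. Suppose the fractional component of $v$ has a node at distance more than $2r+k\ell$ from $Z$ in $G$. Take a path in the component from $v$ to that node, and let $v_0$ be its last node within distance $2r$ of $Z$. Then $v_0$ and the next $k\ell+1$ nodes form a segment. Its interior is fractional and at distance more than $2r$ from $Z$. Add this interior to $Z$, and repeat. If the process stops with fewer than $j$ segments, then the component has at most $Cj$ nodes.

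Suppose it produces $j$ segments. Their events are independent, because the $r$-neighborhoods of their interiors are disjoint. Assign to each segment a parent: either $v$, or an earlier segment whose interior is within distance $2r$ of its first node. Each parent offers at most $M$ possible first nodes. No first node is used twice, since it is at distance exactly $2r$ from $Z$ when used, and adjacent to $Z$ afterwards.

The parent relation is thus encoded by a rooted subtree, with $j+1$ nodes, of the $M$-ary tree. There are at most $(eM)^{j+1}$ such subtrees. For each of them, summing over the segments from the leaves upwards gives total probability at most $(4\cdot2^{-k})^j$. So $j$ segments are produced with probability at most $eM2^{-j}$. This proves (b).

With probability at least $1-1/|V|$, all fractional components therefore have $O(\log|V|)$ nodes. Lemma \ref{lem:NT} gives the last claim. \eproof

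\subsection{Proof of Theorem \ref{thm:five}}

By Theorem \ref{thm:main} it suffices to refute (A) for $\Delta=5$. Let $G$ be the $5$-regular configuration model on $n$ nodes. For $z\in[0,1]$ put
\[
\phi(z)=(1-z/2)^4,\qquad\mathcal B(z)=(1-z/2)^5+(1-\phi(z)/2)^5+\tfrac52z\,\phi(z).
\]
Let $z_*$ be the unique fixed point of $\phi$, and let $z_0$ be the smallest fixed point of $\phi\circ\phi$.

\medskip\noindent{\bf Lower bound on \LP.} Let $x_i^t=\bone[W_i>\sum_j\gamma^t_{j\to i}]$, and let $t$ be odd. If $i,j$ are adjacent and $x^t_i=x^{t+1}_j=1$, then
\[
\gamma^{t+2}_{j\to i}>\gamma^{t+1}_{i\to j}>\gamma^t_{j\to i}.
\]
This is impossible, since the odd iterates decrease. So $\frac12(x^t+x^{t+1})$ is feasible for \LP.

All but $o(n)$ nodes have a tree neighborhood of depth $t+2$. There, by (\ref{eq:q}), a message at time $t$ is positive with probability $z=\phi^{\circ t}(0)$. With $\theta=\sum_j\gamma^t_{j\to i}$,
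\[
\E[W_ix_i^t]=\E\big[(1+\theta)e^{-\theta}\big]=(1-z/2)^5+\tfrac54z\,\phi(z).
\]
The even iterates of $\phi$ tend to $z_0$ and the odd ones to $\phi(z_0)$. Hence $\liminf\E\LP(G)/n\ge\mathcal B(z_0)/2$.

\medskip\noindent{\bf Upper bound on $\alpha$.} We use the standard replica symmetric interpolation \cite{FL,BGT}. For $s<1$, place the following items on distinct, uniformly chosen half-edges: a Poisson$(5ns/2)$ number of edges, and a Poisson$(5n(1-s)z_*/2)$ number of marks. A mark sets the weight of its node to $0$. Let $\Phi(s)$ be the expected optimum. Then $\Phi(0)/n\to(1-z_*/2)^5$.

Let $F$ be the empirical tail of the bonuses at the unused half-edges. By memorylessness $\E F(t)=e^{-t}\,\E F(0)$, so $\E\int F=2\,\E\ip F{e^{-t}}$. As in (\ref{eq:deriv}),
\[
\frac{\Phi'(s)}{5n}=\E\Big[-\tfrac12\|F\|^2+\ip F{z_*e^{-t}}\Big]+o(1)\le\tfrac12\|z_*e^{-t}\|^2+o(1)=\frac{z_*^2}4+o(1).
\]
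The model at time $s$ differs from $G$ in $O((1-s)n)+o(n)$ edges and marks. Letting $s\to1$ gives
\[
\limsup\E\alpha(G)/n\le(1-z_*/2)^5+\tfrac54z_*^2=\mathcal B(z_*)/2 .
\]

\noindent{\bf Comparison.} Since $\phi(2/5)=0.4096>2/5$, we have $z_*>2/5$. Therefore $|\phi'(z_*)|=2z_*/(1-z_*/2)>1$. So $\phi(\phi(z))<z$ just to the left of $z_*$, and $z_0<z_*$.

The derivative $(\phi\circ\phi)'(z)=4(1-z/2)^3(1-\phi(z)/2)^3$ is strictly log-concave. By Rolle's theorem, $\phi\circ\phi$ has at most three fixed points. They are $z_0$, $z_*$ and $\phi(z_0)$. Thus $\phi(\phi(z))<z$ on all of $(z_0,z_*)$. A direct calculation gives
\[
\mathcal B'(z)=\tfrac52|\phi'(z)|\,\big(\phi(\phi(z))-z\big),
\]
so $\mathcal B(z_0)>\mathcal B(z_*)$.

For any fixed $g$, deleting the nodes on cycles shorter than $g$ changes $\E\LP(G)$ and $\E\alpha(G)$ by $o(n)$. Hence $\cG(5,g)$ contains graphs with an integrality ratio bounded away from $1$, uniformly in $g$. So (A) fails and (B) holds. \eproof

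\begin{thebibliography}{99}\small
\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. {\em Ann. Probab.} 41, 2013.
\bibitem{BK} P. Berman and M. Karpinski. On some tighter inapproximability results. {\em ICALP}, 1999.
\bibitem{FL} S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. {\em J. Stat. Phys.} 111, 2003.
\bibitem{GGW} D. Gamarnik, D. Goldberg and T. Weber. Correlation decay in random decision networks. {\em Math. Oper. Res.} 39, 2014. arXiv:0912.0338.
\bibitem{GNS} D. Gamarnik, T. Nowicki and G. Swirszcz. Maximum weight independent sets and matchings in sparse random graphs. {\em Random Structures Algorithms} 28, 2006.
\bibitem{HLPRW} T. Helmuth, H. Lee, W. Perkins, M. Ravichandran and Q. Wu. Approximation algorithms for the random-field Ising model. arXiv:2108.11889.
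\bibitem{KMW} F. Kuhn, T. Moscibroda and R. Wattenhofer. The price of being near-sighted. {\em SODA}, 2006.
\bibitem{KMTV} A. Kumar, R. Manokaran, M. Tulsiani and N. Vishnoi. On LP-based approximability for strict CSPs. {\em SODA}, 2011.
\bibitem{LLY} L. Li, P. Lu and Y. Yin. Correlation decay up to uniqueness in spin systems. {\em SODA}, 2013.
\bibitem{NT} G. Nemhauser and L. Trotter. Vertex packings: structural properties and algorithms. {\em Math. Programming} 8, 1975.
\bibitem{Rag} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? {\em STOC}, 2008.
\bibitem{SS} S. Sanghavi and D. Shah. Tightness of LP via max-product belief propagation. arXiv:cs/0508097.
\bibitem{Sly} A. Sly. Computational transition at the uniqueness threshold. {\em FOCS}, 2010.
\bibitem{SlySun} A. Sly and N. Sun. The computational hardness of counting in two-spin models on $d$-regular graphs. {\em FOCS}, 2012.
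\bibitem{TH} S. Takabe and K. Hukushima. Statistical-mechanical analysis of linear programming relaxation for combinatorial optimization problems. arXiv:1601.04273.
\bibitem{Top} D. Topkis. Minimizing a submodular function on a lattice. {\em Oper. Res.} 26, 1978.
\bibitem{Weitz} D. Weitz. Counting independent sets up to the tree threshold. {\em STOC}, 2006.
\end{thebibliography}

\end{document}
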